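# Witnesses vs Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much an untrusted witness helps in checking that a function $f:[n]\to[n]$ has no collisions.

For element distinctness, we show that a quantum verifier with a $w$-qubit witness needs $\Omega(\min\{n^{2/3},\,n^{3/4}/w^{1/4}\})$ queries. Hence witnesses of up to $n^{1/3}$ qubits give no asymptotic speedup, and the $\mathsf{QMA}$ query complexity is $\Omega(n^{3/5})$. Bun, Juvekar and King (2026) asked for an improved $\mathsf{QMA}$ lower bound for this problem. Ours exceeds $\sqrt n$, which is the limit of both the hybrid argument and the usual method of amplifying the verifier and guessing the witness. The $\Omega(n^{3/5})$ bound carries over to surjectivity and $k$-distinctness.

For permutation testing, we show that a classical verifier with a $w$-bit witness needs $\Omega(\min\{\sqrt n,\,n/w\})$ queries. This determines its $\mathsf{MA}$ query complexity to be $\Theta(\sqrt n)$, improving the $\Omega(n^{1/4})$ bound of Gur, Liu and Rothblum (ICALP, 2018).

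## 1 Introduction

### 1.1 Background

A collision in a function is easy to certify: one names the two positions. No such certificate is apparent when the function is one-to-one. Aaronson [Aar12] proved that collision-freeness has no succinct quantum proof in the black-box setting, and deduced an oracle separation of $\mathsf{SZK}$ from $\mathsf{QMA}$.

This leaves room for polynomial savings, and long witnesses do provide them. Without a witness, deciding whether $f:[n]\to[n]$ is one-to-one takes $\Theta(n^{2/3})$ quantum queries [AS04, Amb05, Amb07]. If the prover sends the whole table of $f$, Grover search checks it with $O(\sqrt n)$ queries.

**Question 1.1.** How long must a witness be before it helps to certify collision-freeness?

### 1.2 The question in query complexity

In a Merlin–Arthur query protocol, the verifier receives a witness of length $w$ and makes $T$ queries. Every yes-input must have a witness that is accepted with probability at least $2/3$. On a no-input, every witness must be accepted with probability at most $1/3$.

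The least possible $w+T$ is denoted by $\mathsf{MA}^{\mathsf{dt}}$ for classical witnesses and verifiers, and by $\mathsf{QMA}^{\mathsf{dt}}$ for quantum ones. We assume $w\ge1$ throughout.

**Definition 1.2.** In both problems below, the input is $f:[n]\to[n]$ and the yes-inputs are the permutations.

- In *element distinctness*, $\mathsf{ED}_n$, all other functions are no-inputs.
- In *permutation testing*, $\mathsf{PTP}_{n,\alpha}$, the no-inputs are the functions taking at most $\alpha n$ values. Here $0<\alpha<1$ is a constant.

A lower bound for $\mathsf{ED}_n$ also holds for every larger range.

**Question 1.3.** What are the Merlin–Arthur query complexities of these problems?

Bun, Juvekar and King [BJK26] list improved $\mathsf{QMA}$ lower bounds for both problems among their open questions. For classical permutation testing, the work of Gur, Liu and Rothblum [GLR18] leaves a gap between $n^{1/4}$ and $\sqrt n$.

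### 1.3 Our results

We obtain the requested improvement for element distinctness, and we close the classical gap.

**Theorem 1.4 (Quantum Case).** $\mathsf{QMA}^{\mathsf{dt}}(\mathsf{ED}_n)=\Omega(n^{3/5})$. Moreover, with a witness of $O(n^{1/3})$ qubits, the optimal number of queries is $\Theta(n^{2/3})$.

**Theorem 1.5 (Classical Case).** $\mathsf{MA}^{\mathsf{dt}}(\mathsf{PTP}_{n,\alpha})=\Theta(\sqrt n)$.

Both follow from tradeoffs between the two resources.

**Theorem 1.6.** Every $\mathsf{QMA}$ protocol for $\mathsf{ED}_n$ with $w$ witness qubits and $T$ queries satisfies
$$T=\Omega\big(\min\{n^{2/3},\ n^{3/4}/w^{1/4}\}\big).$$

**Theorem 1.7.** Every $\mathsf{MA}$ protocol for $\mathsf{PTP}_{n,\alpha}$ with $w$ witness bits and $T$ queries satisfies
$$T=\Omega\big(\min\{\sqrt n,\ n/w\}\big).$$
For every $w\le n$, this is tight up to a factor $O(\log n)$.

Our answer in the quantum case is not complete. We place $\mathsf{QMA}^{\mathsf{dt}}(\mathsf{ED}_n)$ between $n^{3/5}$ and $n^{2/3}$ but do not determine it. We also do not improve the $\Omega(n^{1/4})$ bound of [ST19] on $\mathsf{QMA}^{\mathsf{dt}}(\mathsf{PTP}_{n,\alpha})$.

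### 1.4 Applications

Because Theorem 1.6 holds for the smallest possible range, it transfers to other problems.

**Corollary 1.8.**

1. Certifying that a function $[N]\to[N/2]$ is surjective has $\mathsf{QMA}$ query complexity $\Omega(N^{3/5})$.
2. For each fixed $k\ge2$, so does certifying that a function $[N]\to[N]$ takes no value $k$ or more times.
3. There is an explicit polynomial-size CNF formula on $N$ bits with $\mathsf{QMA}$ query complexity $\Omega((N/\log N)^{3/5})$.

Permutation testing has an Arthur–Merlin protocol of cost $O(\log n)$, in which Arthur asks for preimages of a few random values. Theorem 1.5 therefore gives an $O(\log n)$ versus $\Theta(\sqrt n)$ separation between $\mathsf{AM}$ and $\mathsf{MA}$ proofs of proximity.

**Comparison with previous results.**

- Sherstov and Thaler [ST19] amplify the verifier [MW05], guess the witness, and apply a polynomial degree bound. For $\mathsf{ED}_n$, their results imply $T=\Omega((n/w)^{2/3})$, and thus $w+T=\Omega(n^{2/5})$. The method produces a polynomial of degree $O(wT)$. Degree $n$ always suffices, so the method cannot prove more than $w+T=\Omega(\sqrt n)$.
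- Bun, Juvekar and King [BJK26] extend this method. They obtain the exponents $3/7$ for surjectivity and $(3k-1)/(7k-1)$ for $k$-distinctness.
- The hybrid argument [BBBV97, RS04] gives $T=\Omega(\sqrt n)$ for all these total problems, regardless of $w$. The protocol in Section 1.1 shows that no argument which ignores $w$ can do better.

**Techniques and their sources.** The quantum proof treats a collision as a second-order change of the input. Ambainis, Kokainis and Vihrovs [AKV26] use this idea for algorithms without a witness.

Our new ingredient is Lemma 3.1, which permutes a few input values while almost preserving the verifier's state, including its witness. We obtain it by differentiating the logarithm of a randomly perturbed operator. The resulting maps resemble Petz's recovery map [Pet86], and using a random field to smooth a response is an idea of Aizenman and Wehr [AW90]. Ding et al. [DDL+26] use second-order differences, random hiding of coordinates and a different matrix potential to prove time-space tradeoffs for finding collisions.

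The classical proof is a short application of the density-restoring argument of [GLM+16], in the form used for presampling [Unr07, CDGS18, CDG18]. Hamoudi, Le Borgne and Teganahally Sridhara [HLT26] use presampling against $\mathsf{MA}$ for a different problem.

### 1.5 Paper organization

Section 2 fixes notation, and Section 3 proves Theorems 1.4 and 1.6. The appendices contain a matrix estimate, the classical case, and the proof of Corollary 1.8.

## 2 Preliminaries

### 2.1 Quantum verifiers

Let $\mathcal H$ be the verifier's finite-dimensional workspace. A query to $f$ is the unitary
$$O_f=\sum_{x\in[n]}\Pi_xQ_{f(x)}.$$
Here $\Pi_x$ projects onto query position $x$, and $Q_y$ adds $y$ to the answer register. The $\Pi_x$ are orthogonal, sum to $I$, and commute with every $Q_y$.

On a witness $\psi\in\mathbb C^{2^w}$, the verifier starts in $J\psi$ for a fixed isometry $J$. It applies $U_TO_f\cdots U_1O_f$ for fixed unitaries $U_t$, and then makes a fixed projective measurement.

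For each permutation $f\in S_n$, fix a unit witness $\psi(f)$ that is accepted with probability at least $2/3$. Let $v_t(f)$ be the state after $t$ steps on input $f$ with this witness.

### 2.2 Functions on permutations

Let $L^2=L^2(S_n)$ under the uniform probability measure. We regard $v_t$ as a unit vector of $L^2\otimes\mathcal H$, whose norm is given by $\|\phi\|^2=\mathbb E_f\|\phi(f)\|^2$. Operators on $L^2$ act on the first factor, so they commute with all $\Pi_x$ and $U_t$.

For a position $x$, an arbitrary map $h:[n]\to[n]$, and a permutation $g$, define
$$(\mathbf Q_x\phi)(f)=Q_{f(x)}\phi(f),\qquad \mathbf O_h=\sum_x\Pi_x\mathbf Q_{h(x)},\qquad (X_g\phi)(f)=\phi(f\circ g).$$
These operators are unitary, and $\mathbf O_h$ makes a query to $f\circ h$. Write $\mathbf O=\mathbf O_{\mathrm{id}}$. Then
$$v_{t+1}=U_{t+1}\mathbf Ov_t,\qquad X_gX_{g'}=X_{gg'},\qquad X_g\mathbf Q_x=\mathbf Q_{g(x)}X_g.\tag{1}$$

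A *triple* is an ordered tuple $e=(a,b,c)$ of distinct positions. Let $S_e$ be the group of six permutations that fix everything outside $e$. Put
$$\mathcal A_e=\operatorname{span}\{X_g:g\in S_e\},\qquad N_e=I-\tfrac16\sum_{g\in S_e}X_g.$$
The algebras of disjoint triples commute. The operator $N_e$ is an orthogonal projection, and $(X_g-I)N_e=X_g-I$ for $g\in S_e$.

### 2.3 The operator logarithm

We use two standard facts (see [Bha07]).

- If $0\prec A\preceq B$, then $\ln A\preceq\ln B$.
- A unital completely positive map $\mathcal F$ satisfies the Kadison–Schwarz inequality $\mathcal F(A)^\dagger\mathcal F(A)\preceq\mathcal F(A^\dagger A)$.

**Lemma 2.1.** Let $Z\succ0$. The derivative $Y\mapsto D\ln(Z)[Y]$ is completely positive and maps $Z$ to $I$. If $Y_1,\dots,Y_r$ are Hermitian and $-b_jZ\preceq Y_j\preceq b_jZ$, then
$$\|D^r\ln(Z)[Y_1,\dots,Y_r]\|\le r!\,b_1\cdots b_r.$$

The proof is in Appendix A.

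## 3 Proof for the quantum case

All implied constants in this section are absolute, and we assume $n\ge4$.

### 3.1 Moving the input without moving the state

By (1), $X_g\mathbf O=\mathbf O_gX_g$. Thus $X_g$ turns a computation on $f$ into a computation on $f\circ g$. However, $X_gv_t$ may be far from $v_t$, because the two inputs can have unrelated witnesses. The next lemma supplies substitutes for $X_g$ that approximately satisfy the same identity and barely move $v_t$.

**Lemma 3.1.** Let $0<\kappa\le1/500$, and put
$$\delta=\kappa+\frac{w}{\kappa n}+\frac Tn.$$
There are operators $C_{e,g}$ on $L^2$, indexed by triples $e$ and $g\in S_e$, with $C_{e,\mathrm{id}}=I$ and $\|C_{e,g}\|=O(1)$. For every $0\le t\le T$ and uniformly random $e$, they satisfy:

1. $\displaystyle \mathbb E_e\sum_{g\in S_e}\|(C_{e,g}\mathbf O-\mathbf O_gC_{e,g})v_t\|^2=O(\kappa/n)$.
2. $\displaystyle \mathbb E_e\sum_{g\in S_e}\|(C_{e,g}-I)v_t\|^2=O(\delta)$.
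3. $\displaystyle \mathbb E_e\sum_{x\in e}\ \sum_{\substack{g,g'\in S_e\\ g(x)=g'(x)}}\|(C_{e,g}-C_{e,g'})\Pi_xv_t\|^2=O(\delta/n)$.

### 3.2 Proof for Theorem 1.4 and Theorem 1.6

**Proof of Theorem 1.4.** Apply Theorem 1.6. If $w\le n^{3/5}$, then $n^{3/4}/w^{1/4}\ge n^{3/5}$. So $w+T=\Omega(n^{3/5})$ in all cases. If $w=O(n^{1/3})$, then $T=\Omega(n^{2/3})$, and Ambainis's algorithm [Amb07] attains this without a witness. ∎

**Proof of Theorem 1.6.** Choose distinct positions $a,b$ uniformly at random. Let $h$ send $b$ to $a$ and fix all other positions. For every permutation $f$, the function $f\circ h$ has a collision.

Set $u_0=v_0$ and $u_{t+1}=U_{t+1}\mathbf O_hu_t$. Then $u_T(f)$ is the final state on the no-input $f\circ h$ with witness $\psi(f)$. Projecting onto acceptance gives
$$\|u_T-v_T\|\ge\sqrt{2/3}-\sqrt{1/3}>1/5.$$

For any operator $\Gamma$ on $L^2$, we have
$$u_{t+1}-\Gamma v_{t+1}=U_{t+1}\mathbf O_h(u_t-\Gamma v_t)-U_{t+1}(\Gamma\mathbf O-\mathbf O_h\Gamma)v_t.$$
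Consequently,
$$\frac15\le\|(\Gamma-I)v_0\|+\|(\Gamma-I)v_T\|+\sum_{t<T}\|(\Gamma\mathbf O-\mathbf O_h\Gamma)v_t\|.\tag{2}$$

First take $\Gamma=I$. Since $\mathbf O-\mathbf O_h=\Pi_b(\mathbf Q_b-\mathbf Q_a)$ and $\mathbb E_b\|\Pi_bv_t\|^2=1/n$, inequality (2) gives the hybrid bound $T=\Omega(\sqrt n)$. This proves the theorem when $w>n/500^2$. Otherwise, apply Lemma 3.1 with $\kappa=\sqrt{w/n}$, so that
$$\delta=2\sqrt{w/n}+T/n.$$

**Construction of $\Gamma$.** For $c\notin\{a,b\}$, let $e=(a,b,c)$. Let $\sigma$ be the transposition of $a$ and $c$, and let $\pi$ be the cycle
$$\pi(a)=c,\qquad \pi(b)=a,\qquad \pi(c)=b.$$
Abbreviate $C_{e,g}$ to $C_g$, and define
$$\Gamma=I+\mathbb E_c[C_\pi-C_\sigma],$$
where $c$ is uniform outside $\{a,b\}$. Part 2 of the lemma and convexity give
$$\mathbb E_{a,b}\|(\Gamma-I)v_t\|^2=O(\delta).\tag{3}$$

**Analysis of one query.** The definitions give
$$\begin{aligned}
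\mathbf O_\sigma-\mathbf O_h&=\Pi_a(\mathbf Q_c-\mathbf Q_a)+\Pi_b(\mathbf Q_b-\mathbf Q_a)+\Pi_c(\mathbf Q_a-\mathbf Q_c),\\
\mathbf O_\pi-\mathbf O_h&=\Pi_a(\mathbf Q_c-\mathbf Q_a)+\Pi_c(\mathbf Q_b-\mathbf Q_c).
\end{aligned}$$
It follows that $(\Gamma\mathbf O-\mathbf O_h\Gamma)v_t=R_0+R_1+R_2+R_3$, where
$$\begin{aligned}
R_0&=\mathbb E_c\big[(C_\pi\mathbf O-\mathbf O_\pi C_\pi)-(C_\sigma\mathbf O-\mathbf O_\sigma C_\sigma)\big]v_t,\\
R_1&=\mathbb E_c\,(\mathbf Q_c-\mathbf Q_a)(C_\pi-C_\sigma)\Pi_av_t,\\
R_2&=\mathbb E_c\,(\mathbf Q_b-\mathbf Q_a)(I-C_\sigma)\Pi_bv_t,\\
R_3&=\mathbb E_c\big[(\mathbf Q_b-\mathbf Q_c)C_\pi-(\mathbf Q_a-\mathbf Q_c)C_\sigma\big]\Pi_cv_t.
\end{aligned}$$

We bound these terms in turn.

- Part 1 gives $\mathbb E_{a,b}\|R_0\|^2=O(\kappa/n)$.
- Since $\pi(a)=\sigma(a)$, part 3 gives $\mathbb E_{a,b}\|R_1\|^2=O(\delta/n)$.
- Since $\sigma(b)=b$, part 3 also gives $\mathbb E_{a,b}\|R_2\|^2=O(\delta/n)$.
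- The terms of $R_3$ lie in the mutually orthogonal ranges of the $\Pi_c$. Hence $\|R_3\|^2\le O(n^{-2})\sum_c\|\Pi_cv_t\|^2=O(n^{-2})$.

As $\delta\ge\max\{\kappa,1/n\}$, we obtain
$$\mathbb E_{a,b}\|(\Gamma\mathbf O-\mathbf O_h\Gamma)v_t\|^2=O(\delta/n).\tag{4}$$

**Conclusion.** Average (2) over $a,b$, and use (3) and (4). This gives
$$1=O\big(\sqrt\delta+T\sqrt{\delta/n}\big).$$
We already know that $T=\Omega(\sqrt n)$, so $T^2\delta=\Omega(n)$. Therefore $T^2\sqrt{w/n}=\Omega(n)$ or $T^3=\Omega(n^2)$, which is the claim. ∎

### 3.3 Proof for Lemma 3.1

**Construction of the potential.** Write $\psi(f)=(\psi_k(f))_{k\le2^w}$, and let $M_k$ be multiplication by $\psi_k$ on $L^2$. Define
$$\Phi(A)=\sum_kM_kAM_k^\dagger.$$
This map is completely positive. It is unital because every $\psi(f)$ is a unit vector. Each $M_k$ commutes with every $\mathbf Q_x$.

For a triple $e=(a,b,c)$, let $\gamma$ be the cycle $(a\,b\,c)$. Let $H_{e,1},\dots,H_{e,5}$ be
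$$I-X_{(ab)},\quad I-X_{(ac)},\quad I-X_{(bc)},\quad I-\tfrac12(X_\gamma+X_\gamma^\dagger),\quad \mathrm i(X_\gamma-X_\gamma^\dagger).$$
These operators are Hermitian, have norm at most 2, and annihilate the constant function $\mathbf 1$. For $g\in S_e$, the operator $X_g-I$ is a linear combination of them with coefficients of modulus at most 1.

Let $m=\lfloor n/4\rfloor$. Choose the following independently:

- a uniformly random list $\mathbf e=(e_1,\dots,e_m)$ of disjoint triples;
- a uniformly random $p\in[0,\kappa]$;
- independent variables $\xi_{i,r}\in[-1,1]$, for $i\le m$ and $r\le5$, each with density $\cos^2(\pi s/2)$.

In this subsection $\pi$ denotes the usual constant. Write $\xi_i=(\xi_{i,r})_r$, and define
$$G_i=I-pN_{e_i}+\sqrt\kappa\sum_{r=1}^5\xi_{i,r}H_{e_i,r},\qquad G=\prod_iG_i,\qquad L=\ln\Phi(G).$$
We have $\|G_i-I\|\le\kappa+10\sqrt\kappa\le1/2$, and the $G_i$ commute. Thus $G\succ0$ and $L$ is well defined. Also $G\mathbf1=\mathbf1$.

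**Construction of the operators.** Put $G_{-i}=\prod_{j\ne i}G_j$. For Hermitian $B\in\mathcal A_{e_i}$ with $B\succeq I/2$, let
$$\ell_i(B)=\ln\Phi(BG_{-i}).$$
Thus $L=\ell_i(G_i)$. For $A\in\mathcal A_{e_i}$, define
$$\mathcal E_i(A)=\mathbb E_\xi\,D\ell_i(G_i)[A],\qquad \mathcal F_i(A)=\mathbb E_\xi\,D\ell_i(I)[A],$$
where the derivatives are extended complex-linearly. These maps depend on $\mathbf e$ and $p$. We have
$$D\ell_i(B)[A]=D\ln\big(\Phi(BG_{-i})\big)\big[\Phi(G_{-i}^{1/2}AG_{-i}^{1/2})\big].$$
By Lemma 2.1, both maps are completely positive and $\mathcal F_i$ is unital. Finally, set
$$C_{e,g}=I+\mathbb E_{\mathbf e,p}\big[\mathcal E_1(X_g-I)\ \big|\ e_1=e\big].$$

By convexity, it suffices to prove the three estimates for
$$\widetilde C_g=I+\mathcal E_1(X_g-I),$$
with $e=e_1$ and the expectation taken over $\mathbf e$ and $p$. By symmetry, the index 1 in such an expectation can be replaced by a uniformly random index in $[m]$.

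**Step 1: one triple has a small average effect.** If $A\in\mathcal A_{e_i}$ is Hermitian and $B\succeq I/2$, then
$$-2\|A\|B\preceq A\preceq2\|A\|B.$$
Multiplying by $G_{-i}$ and applying $\Phi$ preserves these inequalities. Lemma 2.1 therefore bounds the first three derivatives of $\ell_i$ by absolute constants on $\{B\succeq I/2\}$.

Now $\|\mathbb E_{\xi_i}(G_i-I)\|\le\kappa$ and $\|G_i-I\|^2=O(\kappa)$. Taylor expansion of $\ell_i$ and $D\ell_i$ at $I$ gives
$$\|\mathbb E_{\xi_i}L-\ell_i(I)\|=O(\kappa),\qquad \|\mathcal E_i(A)-\mathcal F_i(A)\|=O(\kappa)\|A\|.\tag{5}$$
In particular,
$$\|\widetilde C_g-\mathcal F_1(X_g)\|=O(\kappa).\tag{6}$$
Kadison–Schwarz gives $\|\mathcal F_1(X_g)\|\le1$, so $\|C_{e,g}\|=O(1)$.

If $x\in e_j$, then (1) shows that $\mathbf Q_x$ commutes with $G_{-j}$. It therefore commutes with $\Phi(G_{-j})$ and with $\ell_j(I)$. By (5), for all values of the remaining variables,
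$$\|[\mathbb E_{\xi_j}L,\mathbf Q_x]\|=O(\kappa)\qquad(x\in e_j).\tag{7}$$
If $x$ lies in none of the triples, then $\mathbf Q_x$ commutes with $L$.

**Step 2: the witness length bounds the potential.** Fix $\mathbf e$, and write $\overline L(p)=\mathbb E_\xi L$.

Since $G\succ0$ and $G\mathbf1=\mathbf1$, we have $G\succeq|\mathbf1\rangle\langle\mathbf1|$. Hence
$$\Phi(G)\succeq\rho:=\sum_k|\psi_k\rangle\langle\psi_k|.$$
The operator $\rho$ is the reduced state of $v_0$ on $L^2$, and its rank is at most $2^w$. Monotonicity of the logarithm gives
$$\langle v_0,Lv_0\rangle=\operatorname{tr}(\rho L)\ge\operatorname{tr}(\rho\ln\rho)\ge-w\ln2.$$
(To handle singular $\rho$, add $\varepsilon I$ to both operators and let $\varepsilon\to0$.)

By (7) and the orthogonality of the $\Pi_x$, we have $\|[\overline L(p),\mathbf O]\|=O(\kappa)$. The $U_t$ commute with $\overline L(p)$. Therefore
$$\langle v_t,\overline L(\kappa)v_t\rangle\ge-w\ln2-O(\kappa T).$$

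At $p=0$ we have $\mathbb E_\xi G=I$. The inequality $\ln Z\preceq Z-I$ then gives $\overline L(0)\preceq0$. Moreover, the chain rule gives
$$\frac{d}{dp}\overline L(p)=-\sum_i\mathcal E_i(N_{e_i}).$$
Integrating over $p\in[0,\kappa]$, we get
$$\mathbb E_p\sum_i\langle v_t,\mathcal E_i(N_{e_i})v_t\rangle=O(w/\kappa+T).$$
Average over $\mathbf e$, divide by $m$, and use (5). This yields
$$\mathbb E_{\mathbf e,p}\langle v_t,\mathcal F_1(N_{e_1})v_t\rangle=O(\delta).\tag{8}$$

**Step 3: proof of part 2.** For $g\in S_{e_1}$, we have $(X_g-I)^\dagger(X_g-I)\preceq4N_{e_1}$. By Kadison–Schwarz,
$$\|\mathcal F_1(X_g-I)v_t\|^2\le4\langle v_t,\mathcal F_1(N_{e_1})v_t\rangle.$$
Part 2 follows from (6) and (8).

**Step 4: proof of part 3.** Fix one of the three slots of $e_1$, and let $x$ be the position in that slot. Let $\tau$ transpose the other two positions. If $g\ne g'$ agree at $x$, then $g=g'\tau$, so
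$$(X_g-X_{g'})^\dagger(X_g-X_{g'})=2(I-X_\tau).$$
Put $K=\mathcal F_1(I-X_\tau)$. Then $0\preceq K\preceq2\mathcal F_1(N_{e_1})$. Kadison–Schwarz and (6) give
$$\|(\widetilde C_g-\widetilde C_{g'})\Pi_xv_t\|^2\le4\langle\Pi_xv_t,K\Pi_xv_t\rangle+O(\kappa^2)\|\Pi_xv_t\|^2.$$

The operator $K$ depends only on $\tau$, $p$ and $e_2,\dots,e_m$, because $G_1$ does not occur in the definition of $\mathcal F_1$. Given these data, $x$ is uniform among $n-3m+1\ge n/4$ positions.

Since $K$ is positive and commutes with all the query projections, the conditional expectation of the right side is at most
$$\frac{16}{n}\langle v_t,Kv_t\rangle+O(\kappa^2/n).$$
Part 3 now follows from (8).

**Step 5: one query affects all the other triples only slightly.** Fix $\mathbf e$, $p$, a position $x$ and a vector $\phi\in L^2\otimes\mathcal H$. We claim that
$$\sum_{i:\,x\notin e_i}\ \sum_{r=1}^5\big\|[\mathcal E_i(H_{e_i,r}),\mathbf Q_x]\phi\big\|^2=O(\kappa)\|\phi\|^2.\tag{9}$$

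By the chain rule,
$$\mathbb E_\xi\frac{\partial L}{\partial\xi_{i,r}}=\sqrt\kappa\,\mathcal E_i(H_{e_i,r}).$$
If $x$ lies in no triple, every commutator in (9) is therefore zero. Suppose that $x\in e_j$, and let
$$F=[\mathbb E_{\xi_j}L,\mathbf Q_x]\phi.$$
This is a smooth vector-valued function of the $\xi_i$ with $i\ne j$. By (7), $\|F\|=O(\kappa)\|\phi\|$ everywhere.

The density $\cos^2(\pi s/2)$ vanishes at $s=\pm1$. Integration by parts thus gives, for $i\neq j$,
$$\sqrt\kappa\,[\mathcal E_i(H_{e_i,r}),\mathbf Q_x]\phi=\mathbb E_\xi\frac{\partial F}{\partial\xi_{i,r}}=\pi\,\mathbb E_\xi\big[\tan(\pi\xi_{i,r}/2)\,F\big].$$
The variables $\tan(\pi\xi_{i,r}/2)$ are independent and have mean zero. Their second moment is $\int_{-1}^1\sin^2(\pi s/2)\,ds=1$, so they are orthonormal. By Bessel's inequality, the left side of (9) is at most
$$\frac{\pi^2}{\kappa}\,\mathbb E_\xi\|F\|^2=O(\kappa)\|\phi\|^2.$$

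**Step 6: proof of part 1.** By orthogonality,
$$\|(\widetilde C_g\mathbf O-\mathbf O_g\widetilde C_g)v_t\|^2=\sum_x\|(\widetilde C_g\mathbf Q_x-\mathbf Q_{g(x)}\widetilde C_g)\Pi_xv_t\|^2.$$

Consider first $x\in e_1$. Both $\mathbf Q_x$ and $\mathbf Q_{g(x)}$ commute with $G_{-1}$, with every $M_k$, and with $\Phi(G_{-1})$. From (1) and the formula for $D\ln$ in Appendix A, we get
$$\mathcal F_1(X_g)\mathbf Q_x=\mathbf Q_{g(x)}\mathcal F_1(X_g).$$
By (6), these three positions contribute $O(\kappa^2)\sum_{x\in e_1}\|\Pi_xv_t\|^2$. The expectation of this quantity is $O(\kappa^2/n)$.

For $x\notin e_1$ we have $g(x)=x$, and the summand is $\|[\mathcal E_1(X_g-I),\mathbf Q_x]\Pi_xv_t\|^2$. Expand $X_g-I$ in the $H_{e_1,r}$, and replace the index 1 by a random index. The expected contribution of these positions is at most
$$\frac{O(1)}m\,\mathbb E_{\mathbf e,p}\sum_x\ \sum_{i:\,x\notin e_i}\ \sum_r\big\|[\mathcal E_i(H_{e_i,r}),\mathbf Q_x]\Pi_xv_t\big\|^2.$$
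Applying (9) with $\phi=\Pi_xv_t$ bounds this by $O(\kappa/m)\sum_x\|\Pi_xv_t\|^2=O(\kappa/n)$. This proves part 1 and the lemma. ∎

## A Missing proof in Section 2

**Proof of Lemma 2.1.** Let $R_\lambda=(Z+\lambda I)^{-1}$. Differentiating
$$\ln Z=\int_0^\infty\big((1+\lambda)^{-1}I-R_\lambda\big)\,d\lambda$$
gives
$$D\ln(Z)[Y]=\int_0^\infty R_\lambda YR_\lambda\,d\lambda.$$
This map is completely positive, and $\int_0^\infty R_\lambda ZR_\lambda\,d\lambda=I$.

Up to sign, the $r$th derivative is the sum, over the $r!$ orderings of the $Y_j$, of
$$\int_0^\infty R_\lambda Y_1R_\lambda\cdots Y_rR_\lambda\,d\lambda.$$
Write $Y_j=Z^{1/2}\widehat Y_jZ^{1/2}$, where $\|\widehat Y_j\|\le b_j$. Since $\|Z^{1/2}R_\lambda Z^{1/2}\|\le1$, the integrand has the form $R_\lambda Z^{1/2}W_\lambda Z^{1/2}R_\lambda$ with $\|W_\lambda\|\le b_1\cdots b_r$.

For unit vectors $\phi,\phi'$, the corresponding matrix element of the integral therefore has modulus at most
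$$b_1\cdots b_r\int_0^\infty\|Z^{1/2}R_\lambda\phi\|\,\|Z^{1/2}R_\lambda\phi'\|\,d\lambda\le b_1\cdots b_r,$$
by Cauchy–Schwarz. ∎

## B Proof for the classical case

### B.1 A dense restriction

Write $(n)_k=n(n-1)\cdots(n-k+1)$. We identify a partial injection with its set of pairs (position, value).

**Lemma B.1** (cf. [GLM+16, CDG18]). Let $\mu$ be uniform on a set of at least $2^{-w}n!$ permutations, and let $\eta>0$. There is a partial injection $P$ of size $k\le w/\eta$ with $\Pr_\mu[f\supseteq P]>0$ and the following property. Every partial injection $P'\supseteq P$ of size $k+t$ satisfies
$$\Pr_\mu[f\supseteq P'\mid f\supseteq P]\le\frac{2^{\eta t}}{(n-k)_t}.$$

**Proof.** Call $P$ *heavy* if $\Pr_\mu[f\supseteq P]\ge2^{\eta|P|}/(n)_{|P|}$. The empty injection is heavy. Choose a heavy $P$ of maximum size $k$.

Since $\Pr_\mu[f\supseteq P]\le2^w/(n)_k$, we have $k\le w/\eta$. No proper extension $P'$ of $P$ is heavy. Dividing the resulting upper bound for $P'$ by the lower bound for $P$ proves the claim for $t\ge1$. The case $t=0$ is trivial. ∎

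### B.2 Proof for Theorem 1.5 and Theorem 1.7

Theorem 1.7 implies Theorem 1.5. Indeed, either $w\ge\sqrt n$ or $T=\Omega(\sqrt n)$, and the first protocol below uses $O(\sqrt n)$ queries and no witness.

**Proof of Theorem 1.7.**

**The lower bound.** Clearly $T\ge1$. Suppose, for a contradiction, that
$$n\ge4/\alpha,\qquad wT\le\alpha n/40,\qquad T^2\le\alpha n/10.$$

Some fixed witness is accepted with probability at least $2/3$ on each of at least $2^{-w}n!$ permutations. Let $\mu$ be uniform on these permutations. Lemma B.1 with $\eta=1/(10T)$ gives a partial injection $P$ of size $k\le\alpha n/4$. Let $\mu'$ be $\mu$ conditioned on $f\supseteq P$.

Put $r=\lfloor\alpha n\rfloor-k\ge\alpha n/2$. Define a distribution $\nu$ on functions extending $P$ as follows. Choose a uniformly random set of $r$ values not used by $P$. Then send each remaining position to an independent uniform element of this set. Every function in the support of $\nu$ is a no-input.

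Let $P'\supseteq P$ be a partial injection of size $k+t$, where $t\le T$. Then
$$\Pr_\nu[f\supseteq P']=\frac{(r)_t}{(n-k)_t\,r^t}\ge\frac{1-t^2/(2r)}{(n-k)_t}\ge0.9\cdot2^{-0.1}\Pr_{\mu'}[f\supseteq P'].$$

Fix the verifier's random coins, so that it becomes a decision tree of depth at most $T$. Consider a leaf that has positive probability under $\mu'$. Among functions extending $P$, reaching this leaf is an event $f\supseteq P'$ of the above form.

Sum over the accepting leaves of this kind, and average over the coins. The fixed witness is accepted under $\nu$ with probability at least
$$0.9\cdot2^{-0.1}\cdot\tfrac23>\tfrac12,$$
contradicting soundness.

**The upper bounds.** A no-input has at least $(1-\alpha)n/2$ disjoint colliding pairs. By the birthday bound, $O(\sqrt n)$ random queries find a collision with probability at least $2/3$.

For the other bound we use Hellman's inversion method [Hel80]. Fix $s\ge1$. On each cycle of $f$ longer than $s$, Merlin marks points at gaps of at most $s$. He lists each mark together with the previous mark on its cycle. There are at most $2n/s$ marks, so the witness has $O((n/s)\log n)$ bits.

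Arthur chooses a random value $y$. He iterates $f$ from $y$ for at most $s$ steps, stopping when he returns to $y$ or reaches a mark. In the latter case, he jumps to the previous mark and iterates for at most $s$ more steps. He accepts if he has seen a position $x$ with $f(x)=y$.

On a permutation, the honest witness is always accepted. On a no-input, every witness is accepted with probability at most $\alpha$. A constant number of repetitions gives soundness $1/3$ with $O(s)$ queries. Taking $s=\Theta((n\log n)/w)$ completes the proof. ∎

## C Proofs for the applications

**Proof of Corollary 1.8.** Let $f:[n]\to[n]$ be an input to $\mathsf{ED}_n$, viewed as a list.

1. Append $n+2$ copies of the value $n+1$. The resulting list has length $N=2n+2$. It covers $[N/2]$ exactly when $f$ is a permutation.
2. Append $k-2$ copies of every value in $[n]$. The resulting list has length $(k-1)n$. No value occurs $k$ or more times exactly when $f$ is a permutation. Other lengths are reached by appending distinct new values.
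3. Let $n$ be a power of two, and encode $f$ by $N=n\log_2n$ bits. For each pair $x<x'$ and each value $y$, one clause forbids $f(x)=f(x')=y$. This CNF formula has $O(n^3)$ clauses and computes $\mathsf{ED}_n$. Other lengths are reached by padding.

In each case, a query to the new input can be simulated with $O(1)$ queries to $f$. The bounds now follow from Theorem 1.4. ∎
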